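\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}

\begin{document}

\title[The best lower factor in the Hardy inequality]{The best lower factor in the two-weight Hardy inequality for $0<q<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_*$ be the norm of the Hardy operator from $L^p(\sigma)$ to $L^q(\omega)$ for general measures on the half-line, and let $\A$ be the Maz'ya--Rozin functional. We determine the best factor $\lambda_{p,q}$ in $C_*\ge\lambda_{p,q}\A$ for all $0<q<1<p<\infty$. It is the minimum of an elementary function of two variables. For $p\le2$ it equals the upper bound that Kanjilal (2026) obtained from geometric chains of atoms, as he conjectured. For $p>2$ an explicit inequality decides whether that bound is sharp. It is not sharp for $q$ close to $1$. Whenever it is not sharp, the best factor is attained by a geometric chain with a terminal atom. The proof reduces the problem to a telescoping inequality and studies its critical points through a separable differential equation. We also show that the best lower factor for $p=1$ is $q$.
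\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$ and $p'=p/(p-1)$. Hardy's inequality says that the average $x^{-1}\int_0^xf$ defines an operator of norm $p'$ on $L^p(0,\infty)$, see \cite{HLP52,KMP07}. Its two-weight form for Borel measures $\sigma$ and $\omega$ on $(0,\infty)$ is
\begin{equation}\label{eq:hardy}
\Big(\int\Big(\int_{(0,x]}g\,d\sigma\Big)^qd\omega(x)\Big)^{1/q}\le C\Big(\int g^p\,d\sigma\Big)^{1/p},\qquad g\ge0 .
\end{equation}
Put $S(x)=\sigma((0,x])$ and $W(x)=\omega([x,\infty))$. For $0<q<p$ the least constant $C_*$ in \eqref{eq:hardy} is comparable to
\begin{equation}\label{eq:A}
\A=\Big(\int W^{r/p}S^{r/p'}\,d\omega\Big)^{1/r},\qquad\frac1r=\frac1q-\frac1p .
\end{equation}
This criterion was found by Maz'ya and Rozin for $q\ge1$, see \cite[Section 1.3.3]{Ma11}, and by Sinnamon \cite{Si91} for $q<1$. Bennett \cite{Be91} treated sequences. Explicit factors in the comparison were given by Sinnamon and Stepanov \cite{SS96} and by Sinnamon \cite{Si91,Si22}. For $p\le q$ the criterion is different, and its optimal factor is due to Li and Mao \cite{LM20}.

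Kanjilal \cite{Ka26} recently found the best upper factor in the comparison of $C_*$ with $\A$ for all $0<q<p$. He also proved that the best lower factor $\lambda_{p,q}$ equals $1$ for $1\le q<p$. For $0<q<1$ he proved in \cite[Theorem 2.7]{Ka26} that
\begin{equation}\label{eq:known}
q^{1/p}\Big(\frac{p-q}{p-1}\Big)^{1/p'}=:\lambda^\flat_{p,q}\le\lambda_{p,q}\le\lambda^\sharp_{p,q}:=\inf_{0<u<1}R(u),\qquad
R(u)=\frac{(1-u^q)^{1/p}(1-u^{p'})^{1/p'}}{1-u}.
\end{equation}
The upper bound comes from long geometric chains of atoms of $\omega$. The limit $R(1-)=(p')^{1/p'}q^{1/p}$ is the lower factor of \cite{Si91} for weights. Kanjilal conjectured that $\lambda_{p,q}=\lambda^\sharp_{p,q}$ for $p\le2$, see \cite[Remark 5.7]{Ka26}. He showed by an example with two atoms that $\lambda_{3,4/5}<\lambda^\sharp_{3,4/5}$, and he left the value of $\lambda_{3,4/5}$ open. To our knowledge, $\lambda_{p,q}$ was not known for any pair with $0<q<1<p$.

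The aim of this paper is to compute $\lambda_{p,q}$ in this whole range (Theorem~\ref{thm:main}). As a consequence we prove the conjecture, and we describe exactly the pairs for which $\lambda_{p,q}=\lambda^\sharp_{p,q}$ (Theorem~\ref{thm:chains}). The restriction $p\le2$ in the conjecture turns out to be optimal. Together with \cite{Ka26}, this gives both best factors for all $1<p<\infty$ and $0<q<p$. We also find them for $0<q<1=p$ (Theorem~\ref{thm:p1}).

We outline the method. The reduction to finitely many atoms and the use of the dual sequence of an extremal function come from \cite[Lemmas 5.5 and 5.6]{Ka26}. We then remove the positions of the atoms by H\"older's inequality. What remains is a discrete Hardy inequality with exponent $1/(1-q)$ and a weight that depends on the length of each step. We prove it by telescoping, as in Elliott's proof of Hardy's inequality, see \cite[Theorem 326]{HLP52}. This requires an inequality in two variables with two free constants. Its possible cases of equality lie on a curve, along which two Stolarsky means \cite{St75} agree. The main step is to show that one of the two constants has at most one turning point on this curve. A matching example shows that nothing was lost on the way.

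Section~\ref{sec:statement} contains the statements. Section~\ref{sec:tools} gives the reduction and the example. Section~\ref{sec:curve} describes the curve, and Section~\ref{sec:mono} proves the monotonicity along it. The proofs for $p>1$ are completed in Section~\ref{sec:proofs}. Section~\ref{sec:p1} deals with $p=1$, and Section~\ref{sec:remarks} collects some remarks.

\section{Statement of the problem and results}\label{sec:statement}

We assume that $S(x)<\infty$ for all $x>0$ and that $\omega$ is $\sigma$-finite. Both measures may have atoms, and $0\cdot\infty=0$. Let $\lambda_{p,q}$ be the infimum of $C_*/\A$ over all pairs $(\sigma,\omega)$ with $0<\A<\infty$. Except where $p=1$ is stated, $0<q<1<p<\infty$. We write
\[
a=p',\qquad c=\frac q{1-q},\qquad\kappa=\frac ca .
\]
Then
\begin{equation}\label{eq:exponents}
r=\frac c{\kappa+1},\qquad c-\kappa=\frac cp,\qquad\frac{\kappa+1}{c+1}=1-\frac qp,\qquad\frac1r=\frac1a+\frac1c .
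\end{equation}
For $0<u,\rho<1$ we put
\begin{equation}\label{eq:EMN}
E=\frac{(1-\rho)^{c+1}}{(1-u)^c},\qquad M=\frac{\rho^{c+1}}{u^c},\qquad N=\frac{(1-\rho)^{\kappa+1}}{(1-u^a)^\kappa}.
\end{equation}
Note that $M\ge1$ if and only if $\rho\ge u^q$.

\begin{theorem}\label{thm:main}
For all $0<q<1<p<\infty$,
\begin{equation}\label{eq:main}
\lambda_{p,q}=\min\Big\{\Big(\frac{E+M-1}{N+M-1}\Big)^{1/c}:\ 0<u<1,\ u^q\le\rho<1\Big\}.
\end{equation}
The minimum is attained at exactly one point $(u,\rho)$. If $\rho>u^q$ at this point, then the pair of measures \eqref{eq:chain} satisfies $C_*=\lambda_{p,q}\A$ with $0<\A<\infty$.
\end{theorem}

On the edge $\rho=u^q$ the function in \eqref{eq:main} equals $R(u)$. The next theorem decides when the minimum lies on this edge.

\begin{theorem}\label{thm:chains}
Let $0<q<1<p<\infty$. The function $R$ has exactly one critical point $u_\sharp$ in $(0,1)$, and $\lambda^\sharp_{p,q}=R(u_\sharp)$.
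\begin{enumerate}
\item The equality $\lambda_{p,q}=\lambda^\sharp_{p,q}$ holds if and only if
\begin{equation}\label{eq:criterion}
R(u_\sharp)^c+\frac qp\,u_\sharp^q\Big(\frac{1-u_\sharp^q}{1-u_\sharp}\Big)^c\le1 .
\end{equation}
\item If $p\le2$, then $\lambda_{p,q}=\lambda^\sharp_{p,q}$ for every $q\in(0,1)$.
\item If $p>2$, then $\lambda_{p,q}=\lambda^\sharp_{p,q}$ for $q\le e^{-2}$, and $\lambda_{p,q}<\lambda^\sharp_{p,q}$ for all $q$ sufficiently close to $1$.
\end{enumerate}
\end{theorem}

Part (2) is the conjecture of \cite{Ka26}. For example, $\lambda_{2,1/2}=(2\sqrt2-2)^{1/2}=0.9101\ldots$, while $\lambda^\flat_{2,1/2}=0.8660\ldots$. For $(p,q)=(3,4/5)$ the minimum in \eqref{eq:main} is numerically about $0.99949$, attained near $(u,\rho)=(0.11,0.29)$. The two atoms of \cite{Ka26} give $0.99952\ldots$, and $\lambda^\sharp_{3,4/5}=0.99961\ldots$. These values serve only as an illustration.

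For $p=1$ one takes $\sigma$-finite Borel measures $\nu$ and $\omega$ and a Borel function $v\colon(0,\infty)\to[0,\infty]$. Let $C_{1,*}$ be the infimum of the constants in
\[
\Big(\int\Big(\int_{(0,x]}f\,d\nu\Big)^qd\omega(x)\Big)^{1/q}\le C\int fv\,d\nu,\qquad f\ge0 .
\]
Let $U(x)$ be the $\nu$-essential supremum of $1/v$ on $(0,x]$, and put $\A_1=(\int W^cU^c\,d\omega)^{1/c}$. It is known that
\begin{equation}\label{eq:p1-known}
q(1-q)\A_1\le C_{1,*}\le(1-q)^{-1/c}\A_1\qquad(0<q<1),
\end{equation}
see \cite{SS96} for weights and \cite[Theorem 2.3(3)]{Ka26} for general measures.

\begin{theorem}\label{thm:p1}
Let $0<q<1$. Then $C_{1,*}\ge q\A_1$. This factor and the upper factor in \eqref{eq:p1-known} are best possible, even for absolutely continuous measures.
\end{theorem}

Table~\ref{tab} compares these results with the earlier ones.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
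\caption{The best lower factor for general measures.}\label{tab}
\begin{tabular}{lll}
\hline
Regime & Known from \cite{Ka26} & This paper\\
\hline
$1\le q<p$ & equal to $1$ & \\
$0<q<1<p\le2$ & between $\lambda^\flat_{p,q}$ and $\lambda^\sharp_{p,q}$ & equal to $\lambda^\sharp_{p,q}$\\
$0<q<1$, $p>2$ & between $\lambda^\flat_{p,q}$ and $\lambda^\sharp_{p,q}$ & equal to the minimum \eqref{eq:main}\\
$0<q<1=p$ & at least $q(1-q)$ & equal to $q$\\
\hline
\end{tabular}
\end{table}

\section{Reduction to two variables}\label{sec:tools}

\subsection{Finitely many atoms}
The first lemma is a variant of \cite[Lemma 5.5]{Ka26}. We include its proof because we use it again for $p=1$.

\begin{lemma}\label{lem:atoms}
Fix $\sigma$ and $\lambda>0$. If $C_*\ge\lambda\A$ whenever $\omega$ is a finite sum of point masses in $\{S>0\}$, then $C_*\ge\lambda\A$ for every $\omega$.
\end{lemma}

\begin{proof}
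We may assume $C_*<\infty$. Let $\alpha<\beta$ with $S(\alpha)>0$. Testing with $\mathbf 1_{(0,\alpha]}$ shows that $W(\alpha)<\infty$. Take nested finite partitions of $[\alpha,\beta)$ into intervals closed on the left, with mesh tending to $0$, such that every discontinuity of $S$ in $[\alpha,\beta)$ is eventually a division point. Let $\pi_n(x)$ be the left endpoint of the interval containing $x$. Then $S(\pi_n(x))\to S(x)$ for every $x$. Let $\omega_n$ be the image of $\omega|_{[\alpha,\beta)}$ under $\pi_n$. The inner integral in \eqref{eq:hardy} is nondecreasing in $x$, so the least constant for $\omega_n$ is at most $C_*$. The hypothesis for $\omega_n$ gives
\[
\int_{[\alpha,\beta)}\omega([x,\beta))^{r/p}S(\pi_n(x))^{r/p'}\,d\omega(x)\le(C_*/\lambda)^r .
\]
Apply Fatou's lemma. Then let $\beta\to\infty$ and let $[\alpha,\infty)$ increase to $\{S>0\}$.
\end{proof}

\subsection{A telescoping inequality}

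\begin{proposition}\label{prop:telescope}
Suppose that $\mu\ge0$, $L\ge1+\mu$ and
\begin{equation}\label{eq:step}
N\le LE+\mu(M-1)\qquad\text{for all }(u,\rho)\in(0,1)^2 .
\end{equation}
Then $C_*\ge L^{-1/c}\A$ for all $\sigma$ and $\omega$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:atoms} we may take $\omega=\sum_{i=1}^nw_i\delta_{z_i}$ with $w_i>0$, $z_1<\dots<z_n$ and $S(z_1)>0$. Put $z_0=0$, $S_0=0$, $S_i=S(z_i)$, $s_i=S_i-S_{i-1}$ and $W_i=\sum_{j\ge i}w_j$. We maximize
\[
\sum_iw_iF_i^q-\frac qp\sum_js_jg_j^p,\qquad F_i=\sum_{j\le i}s_jg_j,
\]
over $g_j\ge0$, where $j$ runs over the indices with $s_j>0$. A maximizer exists because $q<p$. It has $g_1>0$ because $s_1>0$ and $q<1$. Hence all $F_i$ are positive, and all $g_j$ are positive because $p>1$. The first order conditions are $g_j^{p-1}=b_j$, where
\[
b_j=\sum_{i\ge j}w_iF_i^{q-1},\qquad b_{n+1}=0 .
\]
Put $I=\sum_iw_iF_i^q$. Summation by parts gives $I=\sum_i(b_i-b_{i+1})F_i=\sum_js_jg_j^p=\sum_js_jb_j^a$. The test function equal to $g_j$ on $(z_{j-1},z_j]$ therefore gives $C_*\ge I^{1/r}$. Since $b_i-b_{i+1}=w_iF_i^{q-1}$, we also have
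\begin{equation}\label{eq:I}
I=\sum_iS_i(b_i^a-b_{i+1}^a)=\sum_iw_i^{c+1}(b_i-b_{i+1})^{-c}.
\end{equation}
By \eqref{eq:exponents}, H\"older's inequality and the first formula in \eqref{eq:I},
\begin{equation}\label{eq:holder}
\A^c=\Big(\sum_iw_iW_i^{\frac{c-\kappa}{\kappa+1}}S_i^{\frac\kappa{\kappa+1}}\Big)^{\kappa+1}\le I^\kappa\sum_iw_i^{\kappa+1}W_i^{c-\kappa}(b_i^a-b_{i+1}^a)^{-\kappa}.
\end{equation}

Put $m_i=W_i^{c+1}b_i^{-c}$ for $i\le n$ and $m_{n+1}=0$. For $i<n$ let $E_i,M_i,N_i$ be the values of \eqref{eq:EMN} at $u=b_{i+1}/b_i$ and $\rho=W_{i+1}/W_i$. Put $E_n=N_n=1$ and $M_n=0$. Then the last sum in \eqref{eq:I} is $\sum m_iE_i$, the last sum in \eqref{eq:holder} is $\sum m_iN_i$, and $m_iM_i=m_{i+1}$. The inequality $N_i\le LE_i+\mu(M_i-1)$ holds for $i<n$ by \eqref{eq:step}, and for $i=n$ because $L\ge1+\mu$. Hence
\[
\sum_im_iN_i\le LI+\mu\sum_i(m_{i+1}-m_i)=LI-\mu m_1\le LI .
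\]
So $\A\le L^{1/c}I^{(\kappa+1)/c}=L^{1/c}I^{1/r}\le L^{1/c}C_*$.
\end{proof}

\subsection{Chains with a terminal atom}
Let $0<u<1$ and $u^q<\rho<1$, so that $M>1$. Let $\sigma$ be Lebesgue measure and put
\begin{equation}\label{eq:chain}
\omega=\delta_1+\sum_{j\ge1}(1-\rho)\rho^{-j}\delta_{z_j},\qquad z_j=\Big(\frac{1-\rho}{1-u^a}\Big)^{\kappa+1}\Big(\frac{u^a}M\Big)^j .
\end{equation}
Since $\rho>u^a$, the points $z_0=1,z_1,z_2,\dots$ decrease to $0$.

\begin{proposition}\label{prop:chain}
The pair \eqref{eq:chain} satisfies $0<\A<\infty$ and
\[
\frac{C_*}{\A}\le\Big(\frac{E+M-1}{N+M-1}\Big)^{1/c}.
\]
\end{proposition}

\begin{proof}
Let $w_j$ be the mass at $z_j$. Then $W(z_j)=\rho^{-j}$. Put $b_j=u^{-j}$ for $j\ge0$ and $b_{-1}=0$. For $j\ge1$ a substitution gives
\[
w_jW(z_j)^{r/p}z_j^{r/p'}=z_j(b_j^a-b_{j-1}^a)=NM^{-j},\qquad w_j^{c+1}(b_j-b_{j-1})^{-c}=EM^{-j}.
\]
For $j=0$ the three left-hand expressions equal $1$. Put $\mathcal N=1+N/(M-1)$ and $\mathcal E=1+E/(M-1)$. Then $\A^r=\mathcal N$. The function $B$ that equals $b_j$ on $(z_{j+1},z_j]$ and vanishes on $(1,\infty)$ has $\int B^a\,dx=\mathcal N$. Let $g\ge0$ and $F(x)=\int_0^xg$. Two applications of H\"older's inequality give
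\[
\sum_jw_jF(z_j)^q\le\mathcal E^{1-q}\Big(\sum_j(b_j-b_{j-1})F(z_j)\Big)^q=\mathcal E^{1-q}\Big(\int gB\,dx\Big)^q\le\mathcal E^{1-q}\mathcal N^{q/a}\|g\|_p^q .
\]
Hence $C_*/\A\le\mathcal E^{1/c}\mathcal N^{1/a-1/r}=(\mathcal E/\mathcal N)^{1/c}$.
\end{proof}

\section{The curve of critical points}\label{sec:curve}

\subsection{Cases of equality}
For $\mu>0$ the least $L$ in \eqref{eq:step} is the supremum over $(0,1)^2$ of
\[
\Phi_\mu=\frac{N+\mu(1-M)}E .
\]
With $f=(1-\rho)/(1-u)$ we have
\begin{equation}\label{eq:f}
E=(1-u)f^{c+1},\qquad\frac NE=\Big(\frac{1-u}{1-u^a}\Big)^\kappa f^{-c/p}.
\end{equation}

\begin{lemma}\label{lem:attained}
If $\mu>0$ and $\sup\Phi_\mu>1+\mu$, then the supremum is attained in $(0,1)^2$.
\end{lemma}

\begin{proof}
By convexity $M\ge(c+1)\rho-cu$. Hence
\[
\Phi_\mu\le f^{-c/p}+\mu\big((c+1)f-c\big)f^{-c-1}.
\]
The right side is continuous in $f$, is at most $1+\mu$ for $f\ge1$, and tends to $-\infty$ as $f\to0$. So along a maximizing sequence $f$ eventually stays in a compact subset of $(0,1)$. Then $\rho\ge1-f$ stays away from $0$. So does $u$, since otherwise $M\to\infty$ along a subsequence.

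It remains to exclude $u\to1$. In the coordinates $s=1-u$ and $f$, the function $\Phi_\mu$ extends smoothly to $s=0$, and
\begin{gather*}
\Phi_\mu=\Phi^0(f)+\frac s2f^{-c-1}\Big[\frac cp\,a^{-\kappa}f^{\kappa+1}-\mu c(c+1)(1-f)^2\Big]+O(s^2),\\
\Phi^0(f)=a^{-\kappa}f^{-c/p}+\mu\big((c+1)f-c\big)f^{-c-1}.
\end{gather*}
Suppose that the extension has its maximum at $s=0$ and some $f\in(0,1)$. Then $(\Phi^0)'(f)=0$, which means $(c/p)a^{-\kappa}f^{\kappa+1}=\mu c(c+1)(1-f)$. The bracket then equals $\mu c(c+1)f(1-f)>0$. So $\Phi_\mu$ is larger for small $s>0$, a contradiction.
\end{proof}

For $b\ne0,1$ and $0<w<1$ put
\[
\chi_b(w)=\frac{b-1}b\cdot\frac{1-w^b}{1-w^{b-1}}=\frac{\int_w^1s^{b-1}\,ds}{\int_w^1s^{b-2}\,ds}.
\]
This is the mean of the probability density proportional to $s^{b-2}$ on $[w,1]$. So $w<\chi_b(w)<1$, and $\chi_b(w)$ is strictly increasing in $b$ and in $w$, with positive derivative in $w$. The function $\chi_a$ maps $(0,1)$ onto $(1/p,1)$. The function
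\begin{equation}\label{eq:chic}
\chi_{-c}(w)=\frac{w-w^{c+1}}{q(1-w^{c+1})}
\end{equation}
maps $(0,1)$ onto $(0,1)$. Hence the equation
\begin{equation}\label{eq:curve}
\chi_{-c}(k)=\chi_a(u)
\end{equation}
defines a smooth function $k=k(u)$ with $u<k<1$. Put $\rho(u)=u/k(u)$. We write $E(u)$, $M(u)$ and $N(u)$ for the values of \eqref{eq:EMN} at $(u,\rho(u))$, and we define
\begin{equation}\label{eq:muL}
\mu(u)=\frac qp\cdot\frac{N(u)}{k(u)^{-c}-1},\qquad L(u)=\frac{N(u)+\mu(u)(1-M(u))}{E(u)}.
\end{equation}

\begin{lemma}\label{lem:critical}
Let $\mu>0$, $L\in\mathbb R$ and $H=LE+\mu(M-1)-N$. Then $H=H_\rho=H_u=0$ at $(u,\rho)\in(0,1)^2$ if and only if $\rho=\rho(u)$, $\mu=\mu(u)$ and $L=L(u)$. In this case
\begin{equation}\label{eq:Lf}
Lf^{c+1}=\mu+\frac N{1-u^a}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:exponents} the three equations are
\[
LE+\mu M-\mu=N,\qquad\frac{LE}{1-\rho}-\frac{\mu M}\rho=\Big(1-\frac qp\Big)\frac N{1-\rho},\qquad\frac{LE}{1-u}-\frac{\mu M}u=\frac{u^{a-1}N}{1-u^a}.
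\]
Put $k=u/\rho$, so that $M/\rho=k^{-c}$ and $M/u=k^{-c-1}$. Multiply the second equation by $1-\rho$ and the third by $1-u$, and subtract each from the first. They become
\[
\mu(k^{-c}-1)=\frac qpN,\qquad\mu(k^{-c-1}-1)=\frac{1-u^{a-1}}{1-u^a}N .
\]
These force $k<1$, and their quotient is \eqref{eq:curve}. All steps are reversible. Inserting the last equation into the third gives \eqref{eq:Lf}.
\end{proof}

\subsection{A separable equation}
Let $\chi$ be the common value in \eqref{eq:curve}. For the rest of Sections~\ref{sec:curve} to \ref{sec:proofs} we put
\[
t=\frac1{1-\chi},\qquad x=\frac u{\chi-u},\qquad y=\frac k{\chi-k}.
\]
As $u$ increases from $0$ to $1$, the parameter $t$ increases from $a$ to $\infty$. We have $0<x<y$. Also $y>c$, because $k>q\chi$ by \eqref{eq:chic}. A dot denotes the derivation $\chi\,d/d\chi=t(t-1)\,d/dt$.

Let $(b,w,z)$ be either $(a,u,x)$ or $(-c,k,y)$. The definition of $\chi_b$ gives
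\begin{equation}\label{eq:chi-identities}
\frac{(b-1)w^{b-1}}{1-w^{b-1}}=\frac{1-b/t}{1-w},\qquad\frac{bw^b}{1-w^b}=\frac w\chi\cdot\frac{1-b/t}{1-w}.
\end{equation}
The difference of these two quantities is $d\log\chi/d\log w$. Since $\chi(1-w)/(\chi-w)=1+z/t$, we obtain
\begin{equation}\label{eq:ode}
\frac{\dot w}w=1+\frac{z+b}{t-b},\qquad\big(\log|1-w^b|\big)^{\displaystyle\cdot}=-z,\qquad\dot z=z(1+z)\frac{z+b}{t-b}.
\end{equation}
Put $P_b(s)=s(s-1)(s-b)$ and $Q_b(s)=s(s+1)(s+b)$. The last equation says that $dz/dt=Q_b(z)/P_b(t)$. Since $z>\max(0,-b)$ and $z\to\infty$ as $t\to\infty$, it follows that
\begin{equation}\label{eq:separated}
\int_z^\infty\frac{ds}{Q_b(s)}=\int_t^\infty\frac{ds}{P_b(s)}.
\end{equation}
This gives a comparison principle. Let $\psi$ be an increasing unbounded $C^1$ function on $[t,\infty)$. If $\psi'P_b\ge Q_b(\psi)$ there, then $z\ge\psi(t)$. If $\psi'P_b\le Q_b(\psi)$ there and $\psi(t)>\max(0,-b)$, then $z\le\psi(t)$. Strict inequalities give strict conclusions. Indeed, the first claim is trivial if $\psi(t)\le\max(0,-b)$. In all other cases one substitutes $\psi$ in the left side of \eqref{eq:separated}.

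\begin{lemma}\label{lem:bounds}
The following bounds hold along the curve.
\begin{enumerate}
\item $x<t-1<y<t+c$.
\item If $a\ge2$, then $x\ge t-a$.
\item If $c\ge1$, then $t+\frac23(c-1)\le y\le t+c-1$ and $\dot y\le\dot t$.
\item If $c\le1$, then $t+c-1\le y\le t+\frac23(c-1)$.
\item If $a<2$, then $\theta=t-a-x$ satisfies $0<\theta\le(2-a)/3$ and $\dot\theta\ge0$. Moreover $\theta\le\frac{41}{135}(2-a)$ for $t\le(a+4)/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s_0=(b+1)/3$ and $d_b=(b+1)(2-b)(2b-1)/27$. We have the identities
\begin{align*}
P_b(s)-Q_b(s-1)&=(1-2b)s(s-1),&P_b(s)-Q_b(s-b)&=(b-2)s(s-b),\\
P_b(s)-Q_b(s-b-1)&=(b+1)(s-1)(s-b),&P_b(s)-Q_b(s-2s_0)&=2d_b .
\end{align*}
The comparison principle now gives all claims except the bounds for the derivatives and the last claim of (5).

For the derivatives let $b=a<2$ or $b=-c\le-1$. Then $d_b\ge0$, so $z-t\ge-2s_0$. Suppose that $Q_b(z)>P_b(t)$ at some point of the curve, and put $\psi(s)=s+z-t$. For $s\ge t$ the derivative of $Q_b(\psi(s))-P_b(s)$ is $3(\psi(s)+s_0)^2-3(s-s_0)^2\ge0$. So $Q_b(\psi)>P_b$ on $[t,\infty)$. Comparison gives $z<\psi(t)=z$, which is absurd. Hence $dz/dt\le1$.

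Finally let $b=a<2$ and $T=s-s_0\ge1$. Take $\psi(s)=s-2s_0+\varepsilon$ with $\varepsilon=2d_a/(5T^2)$. With $\ell=a^2-a+1>1$ we have
\[
P_a(s)=T^3-\frac\ell3T+d_a,\qquad Q_a(\psi)=(T+\varepsilon)^3-\frac\ell3(T+\varepsilon)-d_a,\qquad\psi'=1-\frac{2\varepsilon}T .
\]
Therefore
\[
\psi'P_a-Q_a(\psi)=\varepsilon\Big(\ell-\frac{16d_a}{5T}-\varepsilon^2\Big)>0,
\]
because $0<d_a\le2/9$. Comparison at $T=1$, that is at $t=(a+4)/3$, gives $\theta\le(2-a)/3-2d_a/5$. Since $d_a\ge2(2-a)/27$, this is at most $\frac{41}{135}(2-a)$. The bound persists for smaller $t$ because $\dot\theta\ge0$.
\end{proof}

We put
\[
\xi=\frac{x+a}{t-a},\qquad\eta=\frac{y-c}{t+c},\qquad\gamma=t-x .
\]
By \eqref{eq:ode} we have $\dot u/u=1+\xi$, $\dot k/k=1+\eta$ and
\begin{equation}\label{eq:derivatives}
\begin{aligned}
\dot x&=x(1+x)\xi,&\qquad\dot\xi&=-\xi(1+\xi)(\gamma-1),\\
\dot y&=y(1+y)\eta,&\dot\eta&=\eta(1+\eta)(y+1-t).
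\end{aligned}
\end{equation}
Since $u=\chi x/(1+x)$ and $k=\chi y/(1+y)$, we also have
\begin{equation}\label{eq:rho}
\frac\rho{1-\rho}=\frac{x(1+y)}{y-x},\qquad f=\frac{t(y-x)}{y(t+x)}.
\end{equation}

\begin{lemma}\label{lem:diagonal}
There is $u_\sharp\in(0,1)$ such that $M(u)-1$ and $R'(u)$ both have the sign of $u-u_\sharp$.
\end{lemma}

\begin{proof}
We have $M(u)=uk^{-c-1}$, so $\dot M/M=1+\xi-(c+1)(1+\eta)$. This is strictly decreasing by \eqref{eq:derivatives} and Lemma~\ref{lem:bounds}(1). By the same lemma $x-t$ and $y-t$ are bounded. So $\xi,\eta\to1$ and $\dot M/M\to-2c<0$ as $u\to1$. Thus $\log M$ is a strictly concave function of $\log\chi$. It tends to $0$ from above as $u\to1$. It tends to $-\infty$ as $u\to0$, since $k(0+)>0$. This proves the claim for $M$. Differentiating $\log R$ gives
\[
p(1-u)\frac{R'(u)}{R(u)}=\frac1{\chi_a(u)}-\frac1{\chi_{-c}(u^{1-q})}.
\]
By \eqref{eq:curve} this has the sign of $u^{1-q}-k(u)$, which is the sign of $M(u)-1$.
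\end{proof}

\section{Monotonicity along the curve}\label{sec:mono}

Put
\[
\delta=\frac{y-x}{a+c},\qquad G=\frac{ay+cx}{a+c}=x+a\delta=y-c\delta,\qquad\Sigma=\frac{\rho}{1-\rho}(\xi-\eta),\qquad Z=\frac\Sigma G .
\]
Since $\dot\rho/\rho=\xi-\eta$, the formulas \eqref{eq:muL} and \eqref{eq:ode} give
\begin{equation}\label{eq:mudot}
\frac{\dot\mu}\mu=-(\kappa+1)\Sigma+\kappa x+y=(\kappa+1)G(1-Z).
\end{equation}
We have $(t-a)(t+c)(\xi-\eta)=(a+c)\big(G+t(1-\delta)\big)$. With $h=x/(t-a)$, it follows from \eqref{eq:rho} that
\begin{equation}\label{eq:Z}
Z=\frac{x(1+y)(\xi-\eta)}{(y-x)G}=h\cdot\frac{1+y}{t+c}\cdot\Theta,\qquad
\Theta=\frac{G+t(1-\delta)}{G\delta}=1+\frac{1-\delta}\delta\Big(1+\frac tG\Big).
\end{equation}

\begin{proposition}\label{prop:Z}
If $p\le2$, then $Z>1$ on the whole curve. If $p>2$, then $\dot Z>0$ at every point where $Z=1$.
\end{proposition}

The proof occupies the rest of this section.

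\subsection{The case \texorpdfstring{$p\le2$}{p <= 2}}
Here $a\ge2$. Lemma~\ref{lem:bounds}(1) and (2) give $h\ge1$ and
\[
\delta\le\frac{y-(t-a)}{(t+c)-(t-a)}<\frac y{t+c}<1 .
\]
Hence $\Theta>1/\delta$, and \eqref{eq:Z} gives $Z>1$.

\subsection{The case \texorpdfstring{$p>2$ and $q\ge1/2$}{p > 2 and q >= 1/2}}
Here $1<a<2$ and $c\ge1$. We have $\gamma=a+\theta$ and $1-h=\theta/(t-a)$. Lemma~\ref{lem:bounds}(5) gives $2-\gamma\ge2\theta>0$. Hence
\begin{equation}\label{eq:hdot}
\frac{\dot h}h=\frac{(1+x)(x+a)-t(t-1)}{t-a}=\frac{t(2-\gamma)-\theta(1+x)}{t-a}\ge(1-h)(t+\gamma-1).
\end{equation}
Differentiating $\theta=(1-h)(t-a)$ and using $x=t-\gamma$, we obtain
\begin{equation}\label{eq:thetadot}
0\le\dot\theta=(1-h)t(t-1)-x\frac{\dot h}h\le(1-h)\gamma(\gamma-1).
\end{equation}
Put $\phi=1-\delta$. Lemma~\ref{lem:bounds}(3) and (5) give
\begin{equation}\label{eq:large-c}
y-x\ge\gamma,\qquad G\ge t-\frac23,\qquad\phi=\frac{t+c-y-\theta}{a+c}>\frac{t+c-y-1}{t+c}\ge0 .
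\end{equation}
In particular $\delta<(1+y)/(t+c)\le1$, $t-G=\theta+a\phi>0$ and $\xi>\eta$.

Regard $Z$ as a function of three independent variables $t,x,y$. The first formula in \eqref{eq:Z} shows that it decreases in $y$. Since $\dot y\le\dot t$, we get a lower bound for $\dot Z$ by replacing $\dot y$ with $\dot t$ in the chain rule. After this replacement the derivative of $(1+y)/(t+c)$ is nonnegative, the derivative of $\delta$ is $\dot\theta/(a+c)$, and the derivative of $G$ is at most $\dot t=t(t-1)$. The last formula for $\Theta$ therefore gives
\[
\frac{\dot Z}Z\ge\frac{\dot h}h-\frac{\dot\theta}{y-x}\cdot\frac{G+t}{G+t\phi}-\frac{t\phi}{G+t\phi}\cdot\frac{(t-G)(t-1)}G .
\]
Now let $Z=1$. Then \eqref{eq:Z} and $\delta<(1+y)/(t+c)$ give $h\le G/(G+t\phi)$, that is, $t\phi/(G+t\phi)\le1-h$. With \eqref{eq:hdot}, \eqref{eq:thetadot} and \eqref{eq:large-c} we obtain
\begin{align*}
\frac{G\dot Z}{1-h}&\ge G(t+\gamma-1)-(\gamma-1)(G+t)-(t-G)(t-1)\\
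&=G(2t-1)-t(t+\gamma-2)\\
&\ge\Big(t-\frac23\Big)(2t-1)-t(t+\gamma-2)=x\Big(t-\frac13\Big)+\frac{2-\gamma}3>0 .
\end{align*}

\subsection{The case \texorpdfstring{$p>2$ and $q\le1/2$}{p > 2 and q <= 1/2}}
Here $1<a<2$ and $c\le1$. We work at a point where $Z=1$. As before, $\gamma=a+\theta$ and $h=x/(x+\theta)$.

\emph{Step 1. Location of the point.} Put $\beta=y-t-c+1$. Lemma~\ref{lem:bounds}(4) and (5) give $0\le\beta\le1/3$ and $\delta\le2/3$. So $G\le x+2a/3<t$ and $1+y\ge t+c$. Now \eqref{eq:Z} gives $h<1/2$, that is, $x<\theta$. Consequently
\[
\frac32G\le a+2x<t<a+2\theta\le\frac{a+4}3<2 .
\]
Hence $\Theta\ge9/4$. A second use of \eqref{eq:Z}, together with Lemma~\ref{lem:bounds}(5), gives
\begin{equation}\label{eq:location}
1-h\ge\frac59+\frac{4\beta}{9(1+y)},\qquad x\le\frac45\theta,\qquad\theta\le\frac{41}{135}(2-a).
\end{equation}
Also $\eta=(t-1+\beta)/(t+c)\le1-2/(3t)\le2/3$. Therefore
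\begin{equation}\label{eq:eta}
\eta(1+y)=y-c+\eta\beta=t-1+\beta+\eta\beta\le t-\frac49<x+a .
\end{equation}

\emph{Step 2. The derivative.} The logarithmic derivative of $\rho/(1-\rho)$ is $\Sigma+\xi-\eta$. By \eqref{eq:derivatives},
\[
\dot\xi-\dot\eta=-(\gamma-1)(1+\xi+\eta)(\xi-\eta)-\eta(1+\eta)(y-x).
\]
Since $(y-x)/(\xi-\eta)=x(1+y)/\Sigma$, these two formulas give
\[
\frac{\dot\Sigma}\Sigma=\Sigma+(2-\gamma)\xi-(\gamma-1)-\gamma\eta-\frac{\eta(1+\eta)x(1+y)}\Sigma .
\]
Put $J=(1+x)/(1+y)<1$. Then
\[
\dot G=\frac{cx(1+x)(\xi-\eta)}{a+c}+\eta\,\frac{cx(1+x)+ay(1+y)}{a+c}=c\delta J\Sigma+\eta\big(G(1+x+y)-xy\big).
\]
At our point $\Sigma=G$, and so
\begin{equation}\label{eq:Zdot}
\dot Z=(2-\gamma)\xi-(\gamma-1)-\big[\eta(t+1+y)+c\delta J-G\big]-\frac{\eta x}G\big(1+\eta(1+y)\big).
\end{equation}

\emph{Step 3. Estimates.} We have $\theta\xi=(1-h)(x+a)$, and $(2-\gamma)/\theta\ge94/41$ by \eqref{eq:location}. Since $\frac{94}{41}\cdot\frac59>1.27$ and $\frac{94}{41}\cdot\frac49>1$, the bounds \eqref{eq:location} and \eqref{eq:eta} give
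\[
(2-\gamma)\xi\ge1.27(x+a)+\frac{(x+a)\beta}{1+y}\ge1.27(x+a)+\eta\beta .
\]
Next, $\eta t\le y-c$ and $G=y-c\delta$. By \eqref{eq:eta} and Lemma~\ref{lem:bounds}(4), the bracket in \eqref{eq:Zdot} is at most
\[
y-2c+2c\delta+\eta\beta\le y-\frac23c+\eta\beta\le t-\frac23+\eta\beta .
\]
Finally $G\ge y-c\ge\eta t$. So the term subtracted last in \eqref{eq:Zdot} is at most $(x/t)(t+5/9)\le14x/9$. We insert these three bounds, use $t=a+\theta+x$, and apply \eqref{eq:location} twice. This gives
\begin{align*}
\dot Z&\ge\frac53-0.73a-2\theta-\Big(\frac{23}9-1.27\Big)x\ge\frac53-0.73a-3.03\,\theta\\
&\ge\frac53-0.73a-0.93(2-a)>0.2(a-1)>0 .
\end{align*}
The proof of Proposition~\ref{prop:Z} is complete.\qed

\section{The best lower factor}\label{sec:proofs}

Put $D(u)=L(u)-\mu(u)-1$.

\begin{lemma}\label{lem:D}
There is $u_*\in[0,1)$ such that $D(u)$ has the sign of $u-u_*$ on $(0,1)$ and $\mu$ is strictly decreasing on $\{D\ge0\}$. If $p\le2$, then $u_*=0$. If $Z(u)<1$, then $u<u_*$.
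\end{lemma}

\begin{proof}
By Proposition~\ref{prop:Z} the function $Z-1$ has at most one zero, and there it passes from negative to positive values. By \eqref{eq:mudot} there is $u_1\in[0,1]$ such that $\mu'>0$ on $(0,u_1)$ and $\mu'<0$ on $(u_1,1)$. For $p\le2$ we have $u_1=0$.

We differentiate the identity $LE+\mu(M-1)-N=0$ along the curve. By Lemma~\ref{lem:critical} this gives $EL'+(M-1)\mu'=0$. Hence
\[
D'=-\frac{E+M-1}E\,\mu' .
\]
Here $E+M=(1-u)f^{c+1}+uk^{-c-1}>1$ by strict convexity, because $(1-u)f+u/k=1$ and $k<1$. So $D$ strictly decreases on $(0,u_1)$ and strictly increases on $(u_1,1)$.

As $u\to0$, the function $k$ has a limit in $(0,1)$. So $\rho\to0$, $M\to0$, and $E,N\to1$. By \eqref{eq:muL}, $D(0+)=0$. As $u\to1$, we have $f\to0$ by \eqref{eq:rho} and Lemma~\ref{lem:bounds}. Since $f<1$ on the curve, \eqref{eq:Lf} and \eqref{eq:f} give
\[
L-\mu\ge\Big(\frac{1-u}{1-u^a}\Big)^{\kappa+1}f^{-c/p}\to\infty .
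\]
Thus $u_1<1$. If $u_1=0$, take $u_*=0$. Otherwise let $u_*$ be the unique zero of $D$, which lies in $(u_1,1)$. Finally, $Z(u)<1$ implies $u<u_1\le u_*$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $u_0\in(0,1)$ and $u_0\ge u_*$. Then \eqref{eq:step} holds with $L=L(u_0)$ and $\mu=\mu(u_0)$. Equality holds only at $(u_0,\rho(u_0))$.
\end{proposition}

\begin{proof}
Put $\mu=\mu(u_0)$ and $\ell=\sup\Phi_\mu$. Then $\ell\ge L(u_0)\ge1+\mu$. The supremum is attained. This is clear if $\ell=L(u_0)$, and otherwise it follows from Lemma~\ref{lem:attained}. Let $(u,\rho)$ be any maximum point. The nonnegative function $\ell E+\mu(M-1)-N$ vanishes there, and so does its gradient. Lemma~\ref{lem:critical} gives $\rho=\rho(u)$, $\mu(u)=\mu$ and $L(u)=\ell$. In particular $D(u)\ge0$. Since $\mu(u)=\mu(u_0)$, Lemma~\ref{lem:D} gives $u=u_0$. Hence $\ell=L(u_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
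Put $u_0=\max(u_*,u_\sharp)$, $L=L(u_0)$ and $\mu=\mu(u_0)$. Propositions~\ref{prop:step} and \ref{prop:telescope} give $\lambda_{p,q}\ge L^{-1/c}$. For every $(u,\rho)$,
\[
L(E+M-1)-(N+M-1)=\big[LE+\mu(M-1)-N\big]+D(u_0)(M-1).
\]
On the set $\{M\ge1\}$ both terms on the right are nonnegative. The first vanishes only at $(u_0,\rho(u_0))$. This point lies in $\{M\ge1\}$ by Lemma~\ref{lem:diagonal}. The second term vanishes there too, because $D(u_0)=0$ or $M(u_0)=1$. So the minimum in \eqref{eq:main} equals $L^{-1/c}$, and it is attained only at this point.

By Proposition~\ref{prop:chain}, $\lambda_{p,q}$ is at most the value of the function in \eqref{eq:main} at any point with $\rho>u^q$. By continuity the same holds for $\rho=u^q$. Hence $\lambda_{p,q}=L^{-1/c}$. If the minimum point has $\rho>u^q$, then Proposition~\ref{prop:chain} shows that \eqref{eq:chain} attains this value.
\end{proof}

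\begin{proof}[Proof of Theorem~\ref{thm:chains}]
The claim about $R$ is Lemma~\ref{lem:diagonal}.

(1) By Theorem~\ref{thm:main}, $\lambda_{p,q}=\lambda^\sharp_{p,q}$ if and only if the unique minimum point lies on the edge $M=1$. By the preceding proof this means $u_\sharp\ge u_*$, that is, $D(u_\sharp)\ge0$. At $u=u_\sharp$ we have $\rho=u^q$ and $k^{-c}=1/\rho$. So \eqref{eq:muL} gives
\[
L=\frac NE=R(u)^{-c},\qquad\mu=\frac qp\cdot\frac{\rho N}{1-\rho}=\frac qp\,L\,u^q\Big(\frac{1-u^q}{1-u}\Big)^c .
\]
Dividing $1+\mu\le L$ by $L$ gives \eqref{eq:criterion}.

(2) In this case $u_*=0$ by Lemma~\ref{lem:D}.

(3) Let $q\le e^{-2}$. Since $\log a\le a-1$, we have $R(u_\sharp)\le R(1-)=a^{1/a}q^{1/p}\le(eq)^{1/p}\le e^{-1/p}$. Hence
\[
R(u_\sharp)^c\le e^{-c/p}\le\frac p{p+c}\le1-\frac qp .
\]
The second term in \eqref{eq:criterion} is less than $q/p$. So \eqref{eq:criterion} holds.

Now fix $p>2$ and let $q\to1$. We have
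\[
u_\sharp^{1-q}=k(u_\sharp)<\chi_a(u_\sharp)<\chi_2(u_\sharp)=\frac{1+u_\sharp}2 .
\]
The function $u^{1-q}-(1+u)/2$ is concave and vanishes at $1$. At any fixed $u\in(0,1)$ it is positive for $q$ close to $1$. Hence $u_\sharp\to0$. For $c\ge1$, Lemma~\ref{lem:bounds} gives $\delta\ge(a+\frac23(c-1))/(a+c)\ge1/2$, and \eqref{eq:large-c} gives $G\ge t/3$ and $1+y\le t+c$. So $Z\le5h$ by \eqref{eq:Z}. The quantity $h$ depends only on $u$ and $a$. By \eqref{eq:chi-identities} it is $O(u^{2-a})$ as $u\to0$. Thus $Z(u_\sharp)<1$ for $q$ close to $1$. Lemma~\ref{lem:D} gives $u_\sharp<u_*$, and so $\lambda_{p,q}<\lambda^\sharp_{p,q}$.
\end{proof}

\section{The weighted case \texorpdfstring{$p=1$}{p = 1}}\label{sec:p1}

Here we use the endpoint form of the test function in the proof of \cite[Theorem 2.7(1)]{Ka26}.

\begin{proof}[Proof of Theorem~\ref{thm:p1}]
\emph{The lower bound.} Let $C_{1,*}<\infty$. If $0<m<U(z)$, then $(0,z]$ contains a Borel set $K$ with $0<\nu(K)<\infty$ on which $v<1/m$. The test function $\mathbf 1_K/\nu(K)$ shows that $U(z)W(z)^{1/q}\le C_{1,*}$. So $W$ is finite where $U>0$, and $U$ is finite where $W>0$. The proof of Lemma~\ref{lem:atoms} now applies with the nondecreasing function $U$ in place of $S$. We may therefore assume that $\omega=\sum_{i=1}^nw_i\delta_{z_i}$ with $z_1<\dots<z_n$ and $0<U_i=U(z_i)<\infty$.

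Put $W_i=W(z_i)$, $F_0=0$ and $F_i=\max_{j\le i}(W_jU_j)^{1/(1-q)}$. If $F_i>F_{i-1}$, then $1/U_i=W_iF_i^{q-1}$. By concavity,
\[
\sum_i\frac{F_i-F_{i-1}}{U_i}\le\frac1q\sum_iW_i(F_i^q-F_{i-1}^q)=\frac1q\sum_iw_iF_i^q .
\]
Let $0<\tau<1$ and choose sets $K_i\subset(0,z_i]$ as above with $m=\tau U_i$. Put $f=\sum_i(F_i-F_{i-1})\mathbf 1_{K_i}/\nu(K_i)$. Then $\int_{(0,z_i]}f\,d\nu\ge F_i$ and $\int fv\,d\nu\le(\tau q)^{-1}\sum_iw_iF_i^q$. Letting $\tau\to1$ and using $F_i^q\ge(W_iU_i)^c$, we obtain
\[
C_{1,*}\ge q\Big(\sum_iw_iF_i^q\Big)^{1/c}\ge q\A_1 .
\]

\emph{Optimality.} Let $\nu$ be Lebesgue measure, $v(x)=1/x$ and $d\omega=qx^{-q-1}\mathbf 1_{[1,T]}\,dx$. Then $U(x)=x$ and
\[
\A_1^c=q\int_1^T\big(1-(x/T)^q\big)^c\,\frac{dx}x=q\log T+O(1)\qquad(T\to\infty).
\]
For $F(x)=\int_0^xf$, H\"older's inequality and Fubini's theorem give
\[
\int F^q\,d\omega\le q(\log T)^{1-q}\Big(\int_0^\infty\frac{F(x)}{x^2}\,dx\Big)^q=q(\log T)^{1-q}\Big(\int fv\,dx\Big)^q .
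\]
So $C_{1,*}\le q(q\log T)^{1/c}$, and $C_{1,*}/\A_1\to q$. For the upper factor take $v=1$ and let $\omega$ be Lebesgue measure on $(0,1)$. Then $C_{1,*}=1$ and $\A_1^c=1/(c+1)=1-q$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}[Sequences]
Let $\omega$ be a finite sum of point masses at $z_1<\dots<z_n$. By Jensen's inequality, $C_*$ and $\A$ depend on $\sigma$ only through the numbers $s_j=\sigma((z_{j-1},z_j])$, where $z_0=0$. Lemma~\ref{lem:atoms} therefore shows that $\lambda_{p,q}$ is also the best lower factor for the discrete inequality
\[
\Big(\sum_nw_n\Big(\sum_{j\le n}s_jg_j\Big)^q\Big)^{1/q}\le C\Big(\sum_js_jg_j^p\Big)^{1/p}
\]
with arbitrary nonnegative sequences $(s_j)$ and $(w_n)$.
\end{remark}

\begin{remark}[Few atoms]
The term $-\mu m_1$ in the proof of Proposition~\ref{prop:telescope} is strictly negative for our choice of $\mu$. So a finite sum of point masses never attains $\lambda_{p,q}$. In particular the two-atom example of \cite{Ka26} is not extremal. When \eqref{eq:criterion} fails, the parameters of the extremal pair \eqref{eq:chain} are $u_*$ and $\rho(u_*)$, where $u_*$ is the unique zero of $D$. In that case $\lambda_{p,q}=(1+\mu(u_*))^{-1/c}$.
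\end{remark}

\begin{remark}[Further questions]
The inequality \eqref{eq:criterion} decides between the two regimes for each pair $(p,q)$. We have not proved that, for fixed $p>2$, the values of $q$ that satisfy it form an interval. Nor have we classified all extremal pairs of measures. The value of $\lambda_{p,q}$ does not depend on either question.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be91} G. Bennett, \emph{Some elementary inequalities. III}, Quart. J. Math. Oxford Ser. (2) \textbf{42} (1991), 149--174.

\bibitem{HLP52} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Ka26} S. Kanjilal, \emph{Sharp constants and martingale proofs for two-weight Hardy inequalities with general measures}, arXiv:2611.16007 (2026).

\bibitem{KMP07} A. Kufner, L. Maligranda and L.-E. Persson, \emph{The Hardy Inequality. About its History and Some Related Results}, Vydavatelsk\'y Servis, Plze\v n, 2007.

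\bibitem{LM20} Y. Li and Y.-H. Mao, \emph{The optimal constant in generalized Hardy's inequality}, Math. Inequal. Appl. \textbf{23} (2020), 257--266.

\bibitem{Ma11} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{Si91} G. Sinnamon, \emph{Weighted Hardy and Opial-type inequalities}, J. Math. Anal. Appl. \textbf{160} (1991), 434--445.

\bibitem{Si22} G. Sinnamon, \emph{Hardy inequalities in normal form}, Trans. Amer. Math. Soc. \textbf{375} (2022), 961--995.

\bibitem{SS96} G. Sinnamon and V. D. Stepanov, \emph{The weighted Hardy inequality: new proofs and the case $p=1$}, J. London Math. Soc. (2) \textbf{54} (1996), 89--101.

\bibitem{St75} K. B. Stolarsky, \emph{Generalizations of the logarithmic mean}, Math. Mag. \textbf{48} (1975), 87--92.

\end{thebibliography}

\end{document}
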